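\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathsf{C}}
\newcommand{\Cdet}{\mathsf{C}_{\mathrm{det}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cop}{\mathrm{copy}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\samp}{\mathsf{samp}}
\newcommand{\stoch}{\mathsf{Stoch}}
\newcommand{\borelstoch}{\mathsf{BorelStoch}}
\newcommand{\tychstoch}{\mathsf{TychStoch}}
\newcommand{\pair}[1]{\langle #1\rangle}
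\newcommand{\newterm}[1]{\textbf{#1}}

\title{Self-reproducing measures and a short proof\\ of idempotent splitting for Markov kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A basic structural result of categorical probability, due to Fritz, Gonda, Lorenzin, Perrone and Stein, says that an idempotent Markov kernel on a standard Borel space is balanced and splits through a standard Borel space.
They deduce it from a general criterion for Markov categories.

We prove this result in about a page of elementary measure theory.
The splitting is explicit: an idempotent $e$ splits through the set of probability measures $\mu$ such that $e(\,\cdot\,|z)=\mu$ for $\mu$-almost all $z$, and the verification rests on one variance computation.
The same construction gives a shorter proof of the general criterion, and shows that its splitting direction does not need positivity.
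We also show that idempotents split for continuous kernels on Tychonoff spaces, but not for kernels on arbitrary measurable spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Categorical probability studies Markov kernels through the way in which they compose, usually in the language of \emph{Markov categories}~\cite{chojacobs,fritz}.
Many of its theorems are abstract versions of classical ones, but some were found by categorical methods first.
For these, it is natural to ask how little is needed to prove them.
This paper considers that question for the splitting of idempotents.

\paragraph{Idempotents.}
A morphism $e\colon X\to X$ with $ee=e$ is said to \emph{split} if there are an object $T$ and morphisms $\iota\colon T\to X$ and $\pi\colon X\to T$ with
\[
	\iota\pi=e,\qquad \pi\iota=\id_T .
\]
An idempotent Markov kernel is \emph{balanced} if it satisfies the symmetry condition \eqref{eq:balanced} below, a form of detailed balance.
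Fritz, Gonda, Lorenzin, Perrone and Stein proved the following~\cite[Corollary~4.5.5]{fglps}, sharpening a decomposition theorem of Blackwell~\cite[Theorem~7]{blackwell}.

\begin{theorem*}
	If $e$ is an idempotent Markov kernel on a standard Borel space, then $e$ is balanced, and it splits through a standard Borel space.
\end{theorem*}

Their proof is the only one that we know of.
It applies a general criterion~\cite[Theorem~4.5.3]{fglps} to the category $\borelstoch$ of standard Borel spaces and Markov kernels.
The criterion builds on a theory of static, strong and balanced idempotents, and it reaches a splitting of $e$ by splitting two auxiliary idempotents in succession.
To apply it, one must know that $\borelstoch$ is balanced, positive and observationally representable, and that it satisfies the equalizer principle.
The third of these properties is a theorem of Moss and Perrone~\cite[Theorem~9.1]{mossperrone}.

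\paragraph{A direct construction.}
We bypass all of these steps by writing the splitting down.
With $e_x$ denoting the measure $e(\,\cdot\,|x)$, it is as follows.
\begin{itemize}
	\item The space $T$ consists of the probability measures $\mu$ on $X$ with $e_z=\mu$ for $\mu$-almost all $z$.
	\item Given $\mu\in T$, the kernel $\iota$ returns a sample from $\mu$.
	\item Given $x\in X$, the kernel $\pi$ samples $y$ from $e_x$ and returns the measure $e_y$.
\end{itemize}
The main thing to check is that $\pi$ lands in $T$.
This holds because a certain variance has mean zero, by $ee=e$.
Balancedness, which in~\cite{fglps} has to be established before the splitting, then takes one more line.
Apart from basic integration theory, we use only the textbook fact that a measurable set of probability measures on a standard Borel space is standard Borel.

The space $T$ can also be described as a single equalizer.
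This gives a short proof of the general criterion as well, with no auxiliary idempotents and without positivity in the splitting direction.

\paragraph{Earlier work.}
The set $T$, and its description by vanishing variances, are borrowed from Dynkin's theory of extreme points~\cite{dynkin}, of which there is an account in~\cite[Section~7.3]{georgii}.
There the kernel is assumed to be a common conditional distribution for a family of measures.
Our observation is that idempotency alone makes the computation work, and that its outcome is exactly a splitting.
A closely related convexity argument is used in~\cite[Proposition~4.2.3]{fglps} to prove balancedness.
Our two categorical lemmas also appear in~\cite{fglps}, and we reprove them in full.

Idempotent kernels modulo the null sets of one invariant measure are studied in~\cite{ensarguetperrone,perronevanbelle,gorski}, and the splitting theorem of Ensarguet and Perrone~\cite[Theorem~3.14]{ensarguetperrone} in that setting is derived from the theorem above.
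Here there is no reference measure, and equations between kernels hold at every point.

\subsection*{Outline}

Section~\ref{sec:borel} contains the complete proof of the theorem above (Theorem~\ref{thm:main}) and depends on nothing else in the paper.
In Section~\ref{sec:markov}, we prove the general criterion (Theorem~\ref{thm:criterion}).
Section~\ref{sec:beyond} is a supplement which settles two questions left open in~\cite{fglps}: idempotents split for continuous kernels on Tychonoff spaces (Proposition~\ref{prop:tych}), and need not split on general measurable spaces (Proposition~\ref{prop:stoch}).
Appendix~\ref{sec:background} recalls the standard definitions used in Section~\ref{sec:markov}.

\section{Idempotent kernels on standard Borel spaces}
\label{sec:borel}

In this section, we construct the space $T$ and then split $e$ through it.
For a Markov kernel $k$, we write $k_x\coloneqq k(\,\cdot\,|x)$, so that composition reads $(lk)_x(A)=\int l_y(A)\,k_x(dy)$.

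Fix a standard Borel space $X$, and let $PX$ be the set of probability measures on $X$, with the $\sigma$-algebra generated by the maps $\mu\mapsto\mu(A)$.
Then $\mu\mapsto\int g\,d\mu$ is measurable for every bounded measurable $g$.
The space $PX$ is standard Borel, and hence so is each of its measurable subsets~\cite[Theorems~17.23 and~17.24, Corollary~13.4]{kechris}.

Fix also an idempotent kernel $e\colon X\to X$.
The map $x\mapsto e_x$ into $PX$ is measurable, and idempotency says that
\begin{equation}\label{eq:idem}
	\int\Bigl(\int g\,de_y\Bigr)\,e_x(dy)=\int g\,de_x
\end{equation}
for all $x\in X$ and all bounded measurable $g$.
We call $e$ \newterm{balanced} if
\begin{equation}\label{eq:balanced}
	\int_B e_z(A)\,e_x(dz)=\int e_y(A)\,e_y(B)\,e_x(dy)
\end{equation}
for all $x\in X$ and all measurable $A,B\subseteq X$.
This is the equation of kernels $X\to X\times X$ in~\cite[Definition~4.1.1]{fglps}, evaluated on the rectangles $A\times B$, which determine it.

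\subsection{Self-reproducing measures}

\begin{definition}\label{def:T}
	A measure $\mu\in PX$ is \newterm{self-reproducing} if $e_z=\mu$ for $\mu$-almost all $z$.
	We write $T\subseteq PX$ for the set of these measures.
\end{definition}

\begin{example}
	On $X=\{a,b,c\}$, let $e_a=\delta_a$, $e_b=\delta_b$ and $e_c=\frac12(\delta_a+\delta_b)$, as in~\cite[Example~4.1.4]{fglps}.
	Then $T=\{\delta_a,\delta_b\}$.
	Thus $e_c$ is not self-reproducing, but one step from $c$ leads to a point $y$ for which $e_y$ is.
\end{example}

One step is always enough.

\begin{lemma}\label{lem:key}
	The set $T$ is measurable, and for every $x\in X$ we have $e_y\in T$ for $e_x$-almost all $y$.
\end{lemma}

\begin{proof}
	Let $\mathcal{A}$ be a countable algebra generating the $\sigma$-algebra of $X$.
	For $A\in\mathcal{A}$, put $h(z)\coloneqq e_z(A)$ and
	\[
		V_A(\mu)\coloneqq\int\bigl(h-\mu(A)\bigr)^2\,d\mu
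		=\int h^2\,d\mu-2\mu(A)\int h\,d\mu+\mu(A)^2 .
	\]
	This is a non-negative measurable function on $PX$, and it vanishes exactly when $e_z(A)=\mu(A)$ for $\mu$-almost all $z$.
	Probability measures that agree on $\mathcal{A}$ are equal, so $T$ is the common zero set of the countably many $V_A$.
	In particular, $T$ is measurable.

	For $\mu=e_y$, we have $\mu(A)=h(y)$ by definition and $\int h\,d\mu=h(y)$ by idempotency.
	Hence $V_A(e_y)=\int h^2\,de_y-h(y)^2$, and \eqref{eq:idem} with $g=h^2$ gives
	\begin{equation}\label{eq:variance}
		\int V_A(e_y)\,e_x(dy)=\int h^2\,de_x-\int h^2\,de_x=0 .
	\end{equation}
	So for $e_x$-almost all $y$, the countably many non-negative numbers $V_A(e_y)$ all vanish.
\end{proof}

\subsection{The splitting}

\begin{theorem}\label{thm:main}
	The idempotent $e$ is balanced, and it splits through the standard Borel space $T$ via the kernels $\iota\colon T\to X$ and $\pi\colon X\to T$ given by
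	\begin{equation}\label{eq:splitting}
		\iota_\mu\coloneqq\mu,\qquad \pi_x(C)\coloneqq e_x\bigl(\{y\mid e_y\in C\}\bigr).
	\end{equation}
\end{theorem}

\begin{proof}
	By Lemma~\ref{lem:key}, the space $T$ is standard Borel and each $\pi_x$ is a probability measure on $T$.
	Both $\iota_\mu(A)$ and $\pi_x(C)$ are measurable in the input, the latter because it is $e_x$ evaluated on a fixed measurable set.
	Since $\pi_x$ is the image of $e_x$ under $y\mapsto e_y$, we have
	\[
		(\iota\pi)_x(A)=\int_T\mu(A)\,\pi_x(d\mu)=\int e_y(A)\,e_x(dy)=e_x(A).
	\]
	Now let $\mu\in T$.
	Using Definition~\ref{def:T} once for each equality, we get
	\[
		\pi_z(C)=\mu\bigl(\{y\mid e_y\in C\}\bigr)=1_C(\mu)\qquad\text{for $\mu$-almost all $z$.}
	\]
	Integrating over $z$ gives $(\pi\iota)_\mu(C)=1_C(\mu)$, that is, $\pi\iota=\id_T$.

	Finally, \eqref{eq:idem} and Lemma~\ref{lem:key} give
	\[
		\int_B e_z(A)\,e_x(dz)=\int\Bigl(\int_B e_z(A)\,e_y(dz)\Bigr)\,e_x(dy)=\int e_y(A)\,e_y(B)\,e_x(dy),
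	\]
	because $e_y\in T$ allows us to replace $e_z$ by $e_y$ in the inner integral.
	Thus $e$ is balanced.
\end{proof}

\begin{remark}
	Blackwell's decomposition~\cite[Theorem~7]{blackwell} can be read off from the same construction.
	The measurable sets $X_\mu\coloneqq\{x\mid e_x=\mu\}$ for $\mu\in T$, together with $N\coloneqq\{x\mid e_x\notin T\}$, partition $X$.
	On $X_\mu$ the kernel is constant and gives $X_\mu$ probability one, while $N$ is null for every $e_x$ by Lemma~\ref{lem:key}.
\end{remark}

\section{Balanced idempotents in Markov categories}
\label{sec:markov}

We now carry out the same construction in a Markov category $\cC$, in order to prove the general criterion.
We state its hypotheses, prove two lemmas on repeated sampling, and then obtain $T$ as an equalizer.

We write $\pair{f,g}\coloneqq(f\otimes g)\,\cop$, and $f^{(n)}\coloneqq\pair{f,\dots,f}$ with $n\ge0$ entries.
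Almost sure equality $f=_p g$ means $\pair{f,\id}\,p=\pair{g,\id}\,p$.
In a representable Markov category, $f^\sharp$ is the unique deterministic morphism with $\samp\,f^\sharp=f$.
Appendix~\ref{sec:background} recalls these notions and the rules for calculating with them.

\subsection{The hypotheses}

The following are Definitions~4.1.1, 4.2.1, A.3.3 and~3.5.1 of~\cite{fglps}, in our notation.

\begin{definition}\label{def:hyp}
	An idempotent $e$ in $\cC$ is \newterm{balanced} if
	\begin{equation}\label{eq:bal}
		\pair{e,\id}\,e=\pair{e,e}\,e .
	\end{equation}
	The Markov category $\cC$
	\begin{enumerate}
		\item\label{it:balcat} is \newterm{balanced} if $\pair{hg,hg}\,f=\pair{h,h}\,gf$ always implies $\pair{hg,g}\,f=\pair{h,\id}\,gf$;
		\item is \newterm{observationally representable} if it is representable and, for every $X$, the morphisms $\samp^{(n)}\colon PX\to X^{\otimes n}$ for $n\ge0$ are jointly monic;
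		\item satisfies the \newterm{equalizer principle} if every parallel pair $f,g$ in $\Cdet$ has an equalizer in $\Cdet$, through which every $p$ in $\cC$ with $f=_p g$ factors uniquely.
	\end{enumerate}
\end{definition}

\subsection{Almost sure equality from repeated sampling}

In this subsection, $\cC$ is observationally representable.
The statements of the two lemmas come from~\cite[Propositions~A.3.2 and~A.3.4, Lemma~4.5.1]{fglps}, and the proofs are condensed variants of the ones given there.

\begin{lemma}\label{lem:sampling}
	Let $p\colon A\to Y$ be any morphism.
	\begin{enumerate}
		\item\label{it:cancel} If $u,v\colon Y\to PX$ satisfy $\samp^{(n)}u=_p\samp^{(n)}v$ for all $n$, then $u=_p v$.
		\item\label{it:sharp} If $f,g\colon Y\to X$ satisfy $f=_p g$, then $f^\sharp=_p g^\sharp$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	For \ref{it:cancel}, let $s\coloneqq(\samp\otimes\id_Y)^\sharp\colon PX\otimes Y\to P(X\otimes Y)$.
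	We have $(\pr_1\,\samp)^\sharp\,s=\pr_1$, since both sides are deterministic and they agree after composing with $\samp$.
	Also $\pr_2\,\samp\,s=\pr_2$.
	As $s$ is deterministic, it therefore has the left inverse $\pair{(\pr_1\,\samp)^\sharp,\pr_2\,\samp}$, and so the morphisms $\samp^{(n)}s$ are jointly monic.

	Now $\samp^{(n)}s=(\samp\otimes\id_Y)^{(n)}$ is obtained from $\samp^{(n)}\otimes\id_Y$ by making $n$ copies of the output $Y$ and reordering.
	Hence the morphisms $\samp^{(n)}\otimes\id_Y$ are jointly monic too.
	By assumption they do not distinguish $\pair{u,\id}\,p$ from $\pair{v,\id}\,p$, so these two are equal.

	For \ref{it:sharp}, replacing one entry at a time gives $f^{(n)}=_p g^{(n)}$.
	Since $f^{(n)}=\samp^{(n)}f^\sharp$ and likewise for $g$, we can apply \ref{it:cancel}.
\end{proof}

The next lemma plays the role of Lemma~\ref{lem:key}.

\begin{lemma}\label{lem:abstract_key}
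	Every balanced idempotent $e$ satisfies $e^\sharp e=_e e^\sharp$.
\end{lemma}

\begin{proof}
	By Lemma~\ref{lem:sampling}~\ref{it:cancel}, we only need $e^{(n)}=_e e^{(n)}e$ for all $n$.
	We show this in the form
	\[
		\pair{e^{(n)},\id}\,e=\pair{e^{(n)},e}\,e=\pair{e^{(n)}e,\id}\,e .
	\]
	For any $k$ with domain $X$, Equation~\eqref{eq:bal} gives $\pair{e,k}\,e=\pair{e,ke}\,e$.
	Thus $ke=k'e$ implies $\pair{e,k}\,e=\pair{e,k'}\,e$.
	Applying this implication $n$ times, starting from $\id\,e=ee$, proves the first equality.
	For the second, swapping the outputs in \eqref{eq:bal} leaves its right-hand side unchanged, so $\pair{\id,e}\,e=\pair{e,\id}\,e$.
	Now post-compose with $e^{(n)}\otimes\id$.
\end{proof}

\subsection{Splitting by a single equalizer}

The three parts of the following theorem together give~\cite[Theorem~4.5.3]{fglps}, where positivity is assumed throughout.
The new argument is the one for \ref{it:splits}.
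The other two parts are proved as in~\cite{fglps}.

\begin{theorem}\label{thm:criterion}
	Let $\cC$ be an observationally representable Markov category satisfying the equalizer principle.
	\begin{enumerate}
		\item\label{it:splits} Every balanced idempotent in $\cC$ splits.
		\item\label{it:converse} If $\cC$ is positive, then every split idempotent in $\cC$ is balanced.
		\item\label{it:all} If $\cC$ is balanced, then every idempotent in $\cC$ is balanced and splits.
	\end{enumerate}
\end{theorem}

\begin{proof}
	For \ref{it:splits}, let $e\colon X\to X$ be a balanced idempotent, and put
	\[
		q\coloneqq e^\sharp e\colon X\to PX,\qquad r\coloneqq e^\sharp\,\samp\colon PX\to PX .
	\]
	Then $re^\sharp=q$ and $rr=q\,\samp$.
	By the determinism of $e^\sharp$ and Lemma~\ref{lem:abstract_key},
	\[
		\pair{r,\id}\,q=\pair{q,e^\sharp}\,e=\pair{e^\sharp,e^\sharp}\,e=\pair{\id,\id}\,q .
	\]
	So $r=_q\id$, and Lemma~\ref{lem:sampling}~\ref{it:sharp} gives $r^\sharp=_q\id^\sharp$.

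	Let $j\colon T\to PX$ be the equalizer of $r^\sharp,\id^\sharp\colon PX\to PPX$ in $\Cdet$.
	Composing $r^\sharp j=\id^\sharp j$ with $\samp$ gives $rj=j$.
	By the equalizer principle, $q=j\pi$ for some $\pi\colon X\to T$.
	With $\iota\coloneqq\samp\,j$, we obtain
	\[
		\iota\pi=\samp\,q=ee=e,\qquad j\pi\iota=q\,\samp\,j=rrj=j .
	\]
	Since $j$ is deterministic and equalizes the pair, we also have $r^\sharp=_j\id^\sharp$.
	Hence $j$ factors through itself in only one way, and $\pi\iota=\id_T$ follows.

	For \ref{it:converse}, suppose that $e=\iota\pi$ and $\pi\iota=\id$.
	Positivity gives $\pair{\pi,\id}\,\iota=\pair{\id,\iota}$, and hence $\pair{e,\id}\,e=\pair{\iota,\iota}\,\pi$.
	As $e\iota=\iota$, this morphism is unchanged by post-composition with $\id\otimes e$, which is \eqref{eq:bal}.

	For \ref{it:all}, take $f=g=h=e$ in Definition~\ref{def:hyp}~\ref{it:balcat}.
	The antecedent holds by $ee=e$ and the consequent is \eqref{eq:bal}, so that part \ref{it:splits} applies.
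\end{proof}

\begin{remark}
	In $\borelstoch$, the map $r^\sharp$ sends $\mu$ to its image under $z\mapsto e_z$, while $\id^\sharp$ sends $\mu$ to $\delta_\mu$.
	Their equalizer is the set of self-reproducing measures, and the splitting just constructed is \eqref{eq:splitting}.
\end{remark}

\section{Beyond standard Borel spaces}
\label{sec:beyond}

The proof of Lemma~\ref{lem:key} uses countability only to intersect a family of measurable sets or of sets of full measure.
We show here that topology can take over this role, and that with no substitute the splitting can fail.
Neither result is needed for the theorems above.

\subsection{Continuous kernels on Tychonoff spaces}

A Borel probability measure is \emph{$\tau$-smooth} if it takes directed unions of open sets to suprema.
For such a measure, any intersection of closed sets of full measure has full measure.
The category $\tychstoch$ consists of Tychonoff spaces and of those kernels $k$ for which every $k_x$ is $\tau$-smooth and $x\mapsto k_x(U)$ is lower semicontinuous for every open $U$.

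In this subsection, $PX$ denotes the space of $\tau$-smooth probability measures on a Tychonoff space $X$, with the weak topology induced by the bounded continuous functions.
This space is Tychonoff, so in particular those functions separate its points, and the morphisms into $X$ are exactly the continuous maps into $PX$; see~\cite{banakh} and~\cite[Section~4]{fpr}.
The following answers~\cite[Question~4.5.11]{fglps}.

\begin{proposition}\label{prop:tych}
	Every idempotent $e\colon X\to X$ in $\tychstoch$ splits.
\end{proposition}

\begin{proof}
	Define $T\subseteq PX$ as in Definition~\ref{def:T}.
	For bounded continuous $f\colon X\to\mathbb{R}$, the function $h(z)\coloneqq\int f\,de_z$ is bounded and continuous, and so $V_f(\mu)\coloneqq\int(h-\int f\,d\mu)^2\,d\mu$ is continuous on $PX$.
	It vanishes exactly when the closed set $\{z\mid h(z)=\int f\,d\mu\}$ has full $\mu$-measure.
	The intersection of these sets over all $f$ is $\{z\mid e_z=\mu\}$.
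	By $\tau$-smoothness, $T$ is thus the common zero set of the $V_f$.
	The computation \eqref{eq:variance} shows that each closed set $\{y\mid V_f(e_y)=0\}$ has full $e_x$-measure, and hence so does their intersection $R\coloneqq\{y\mid e_y\in T\}$.

	Define $\iota$ and $\pi$ by \eqref{eq:splitting}.
	The kernel $\iota$ is a morphism because the inclusion $T\subseteq PX$ is continuous.
	Each $\pi_x$ is $\tau$-smooth, as a continuous image of the restriction of $e_x$ to $R$.
	For open $U\subseteq PX$, the function $x\mapsto\pi_x(U\cap T)=e_x(\{y\mid e_y\in U\})$ is lower semicontinuous.
	So $\pi$ is a morphism too, and $\iota\pi=e$ and $\pi\iota=\id_T$ follow as in Theorem~\ref{thm:main}.
\end{proof}

\subsection{An idempotent kernel which does not split}

Let $\stoch$ be the category of all measurable spaces and Markov kernels.
Section~\ref{sec:borel} shows, with no change, that idempotents on countably generated spaces split in $\stoch$.
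The general case is raised in~\cite[Remark~4.5.9]{fglps}.

\begin{proposition}\label{prop:stoch}
	There is an idempotent in $\stoch$ which does not split.
\end{proposition}

\begin{proof}
	Let $\Lambda$ be a set of cardinality greater than the continuum, and give $\Omega\coloneqq([0,1]\sqcup\{*\})^\Lambda$ the product $\sigma$-algebra.
	Each measurable $S\subseteq\Omega$ depends only on the coordinates in some countable set $J_S\subseteq\Lambda$.
	Let $k\colon\Omega\to\Omega$ be the product kernel which keeps the real coordinates and replaces each $*$ by an independent uniform sample from $[0,1]$.

	Let $X\subseteq\Omega$ consist of the points in which no real number occurs twice, with the trace $\sigma$-algebra.
	If $x\in X$ and $S\cap X=\emptyset$, then $k_x(S)=0$.
	Indeed, $k_x$-almost every $y$ has distinct coordinates in $J_S$, so it agrees on $J_S$ with a point of $X$ (put $*$ elsewhere) and hence lies outside $S$.
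	Therefore $e_x(S\cap X)\coloneqq k_x(S)$ defines a kernel $e\colon X\to X$.

	Call a probability measure $\mu$ on $X$ \emph{real} if each coordinate lies in $[0,1]$ almost surely.
	We have $k_y(S)=1_S(y)$ whenever $y$ has no $*$ in $J_S$.
	So for real $\mu$ and each measurable $A\subseteq X$,
	\begin{equation}\label{eq:static}
		e_y(A)=1_A(y)\qquad\text{for $\mu$-almost all $y$.}
	\end{equation}
	Every $e_x$ is real, and thus $ee=e$.

	Suppose that $e=\iota\pi$ with $\pi\iota=\id_T$.
	Since $X$ is non-empty, so is $T$.
	Choose $t\in T$ and put $\mu\coloneqq\iota_t$, which is real because $e\iota=\iota$.
	For measurable $A\subseteq X$, the measurable set $C\coloneqq\{t'\mid\iota_{t'}(A)=\mu(A)\}$ contains $t$.
	So $\pi\iota=\id_T$ gives $\pi_y(C)=1$, and therefore $e_y(A)=\mu(A)$, for $\mu$-almost all $y$.
	Comparing with \eqref{eq:static} shows that $\mu$ takes only the values $0$ and $1$.
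	Hence each coordinate $y_i$ is $\mu$-almost surely equal to a constant $c_i\in[0,1]$.
	For $i\ne i'$, some $y\in X$ then has both $y_i=c_i$ and $y_{i'}=c_{i'}$, which forces $c_i\ne c_{i'}$.
	This gives an injection $\Lambda\to[0,1]$, a contradiction.
\end{proof}

\appendix
\section{Background on Markov categories}
\label{sec:background}

This appendix contains only standard definitions and their immediate consequences, for which we refer to~\cite{fritz,representable}.
We suppress associators and unitors.

A \newterm{Markov category} is a symmetric monoidal category $\cC$ whose unit $I$ is terminal and in which every object carries a commutative comonoid structure $\cop\colon X\to X\otimes X$, $\del\colon X\to I$, compatibly with $\otimes$.
A morphism $d$ is \newterm{deterministic} if $\cop\,d=(d\otimes d)\,\cop$, and these morphisms form a subcategory $\Cdet$.
It contains the projections $\pr_1\coloneqq\id\otimes\del$ and $\pr_2\coloneqq\del\otimes\id$.

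The pairing $\pair{f,g}\coloneqq(f\otimes g)\,\cop$ is associative, has unit $\del$, and is commutative up to swapping the outputs.
It satisfies
\[
	\pair{\pr_1,\pr_2}=\id,\qquad (h\otimes k)\pair{f,g}=\pair{hf,kg},\qquad \pair{f,g}\,d=\pair{fd,gd}\ \text{ for deterministic $d$.}
\]
We set $f^{(0)}\coloneqq\del$ and $f^{(n+1)}\coloneqq\pair{f,f^{(n)}}$.

Parallel morphisms $f$ and $g$ are \newterm{$p$-almost surely equal}, written $f=_p g$, if $\pair{f,\id}\,p=\pair{g,\id}\,p$.
Post-composing with $\id\otimes k$ then gives $\pair{f,k}\,p=\pair{g,k}\,p$ for every $k$.
Thus an entry $f$ may be replaced by $g$ in any iterated pairing that is precomposed with $p$.

The category $\cC$ is \newterm{positive} if $\pair{g,\id}\,f=\pair{gf,f}$ whenever $gf$ is deterministic.
It is \newterm{representable} if for every object $X$ there are an object $PX$ and a morphism $\samp\colon PX\to X$ such that every $f\colon A\to X$ equals $\samp\,f^\sharp$ for a unique deterministic $f^\sharp\colon A\to PX$.
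The determinism of $f^\sharp$ gives $\samp^{(n)}f^\sharp=f^{(n)}$.

\end{document}
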